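\documentclass[letterpaper,11pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\DPV}{\mathsf{DP}_V}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A Short Proof of the Direct Product Testing Theorem\\ for Coordinate Expanders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Direct Product Testing Problem, a table $F$ assigns a binary string to each set in a family $V$ of subsets of $[n]$, and one wishes to know whether most of these strings are restrictions of a single $a\in\zo^n$. The standard test picks an edge of a graph on $V$ and compares the two strings where the sets overlap. Goldenberg and Karthik (FSTTCS'18) proved that if the graph is a $(\lambda,\rho)$-coordinate expander with $\lambda\le 1/33$ and $\rho\ge 1/2$, then a table rejected with probability $\varepsilon$ is within distance $O(\varepsilon)$ of its majority decoding.

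We prove this theorem by a single double counting argument, with the explicit bound $90\varepsilon$. The only tool is the expander mixing lemma, and the sampling condition in the definition of coordinate expansion is never used. A separate refinement of the count handles every $\lambda<3/5$ when $\rho=1/2$, which answers the main open problem of Goldenberg and Karthik.
\end{abstract}

\section{Introduction}\label{sec:intro}

A direct product encoding stores a string through many overlapping views of it. For a domain $V$ of subsets of $[n]$, the encoding $\DPV(a)$ of $a\in\zo^n$ lists the restriction $a|_S$ for every $S\in V$. In PCP constructions such a list comes from an untrusted prover, so the verifier has to check that the views fit together. With two queries, it can draw an edge $(S,S')$ of a \emph{test graph} on $V$ and check that the given table $F$ reports the same values on $S\cap S'$ at both ends. A direct product testing theorem asserts that if this check fails with probability $\varepsilon$, then for some string $a$ the equality $F(S)=a|_S$ holds for all but an $O(\varepsilon)$ fraction of the sets. The difficulty is to make the constant independent of the size of the sets.

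Such theorems were proved by Dinur and Steurer~\cite{DS14} for the complete domain and by Dinur and Kaufman~\cite{DK17} for high dimensional expanders. Goldenberg and Karthik~\cite{GK} then gave a sufficient condition, \emph{coordinate expansion}, which refers only to the test graph. Their proof decodes $F$ by majority and sorts the sets by their number of errors. It compares three quantiles of this number and splits into three cases. Two of the cases rely on a sampling condition, and the third on an auxiliary test and a mixing lemma for non-uniform distributions. This paper is concerned with the following question.

\begin{center}
\emph{How little does it take to prove that a coordinate expander is a tester?}
\end{center}

\subsection{Our Results}

Our main contribution is a short proof of the theorem of~\cite{GK}. As a by-product, we extend the theorem to much weaker expanders.

\subsubsection{The Direct Product Theorem for Coordinate Expanders}

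For a graph $G$, let $\lambda(G)$ be the second largest absolute value of an eigenvalue of its normalized adjacency matrix.

\begin{definition}[$(\lambda,\rho)$-Coordinate Expander, \cite{GK}]\label{def:CE}
Given a test graph $G$ on $V$, write $V_i=\{S\in V\mid i\in S\}$, and write $G_i$ for the subgraph induced on $V_i$. We call $G$ a $(\lambda,\rho)$-coordinate expander when the following hold.
\begin{enumerate}
\item (Expansion) $\lambda(G)<\lambda$, and $\lambda(G_i)<\lambda$ for all $i\in[n]$.
\item (Retention) For all $S\in V$ and $i\in S$, a random neighbor of $S$ contains $i$ with probability at least $\rho$.
\item (Sampling) For all $S\in V$ and $T\subseteq S$ with $|T|\ge 2/\rho$, a random neighbor $S'$ of $S$ satisfies $|S'\cap T|\le\rho|T|/2$ with probability at most $\lambda$.
\end{enumerate}
\end{definition}

The next statement is the main theorem of~\cite{GK} (Theorems~1.2 and~4.2 there), with an explicit constant and without condition~3. We write $\dec(F)$ for the encoding of the string obtained from $F$ by coordinatewise majority, and $\Delta$ for the fraction of sets on which two tables differ.

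\begin{theorem}\label{thm:main}
Let $G$ be a test graph satisfying conditions 1 and 2 of Definition~\ref{def:CE} with $\lambda\le 1/33$ and $\rho\ge 1/2$. If the test rejects $F$ with probability $\varepsilon$, then $\Delta(F,\dec(F))\le 90\varepsilon$.
\end{theorem}

Goldenberg and Karthik suspected that condition~3 was an artifact of their proof, and Theorem~\ref{thm:main} confirms this.

\subsubsection{Test Graphs with Weaker Expansion}

Open Problem~1.3 of~\cite{GK} asks whether $(1/2,1/2)$-coordinate expansion suffices for a direct product theorem. The discussion following it asks the same about $(1/2+\gamma,1/2)$ for a small $\gamma>0$. The answer to both questions is yes.

\begin{theorem}\label{thm:weak}
Let $0<\rho\le 1$ and $0\le\lambda<3\rho/(2+\rho)$, and let $G$ be a test graph satisfying conditions 1 and 2 of Definition~\ref{def:CE}. If the test rejects $F$ with probability $\varepsilon$, then $\Delta(F,\dec(F))\le c\,\varepsilon$, where $c$ depends only on $\lambda$ and $\rho$.
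\end{theorem}

For $\rho=1/2$ the requirement is $\lambda<3/5$. The constant that we obtain is large: it is $2^{46}$ when $\lambda=\rho=1/2$. Nothing from the proof of Theorem~\ref{thm:weak} is needed for Theorem~\ref{thm:main}.

\subsection{Technical Contribution: Proof Overview of Theorem~\ref{thm:main}}

Call $i\in S$ a \emph{conflict} of $S$ if $F(S)_i$ is not the majority value at $i$. The sets with a conflict at $i$ make up at most half of $V_i$, so many edges of $G_i$ leave them, and all these edges are rejected. Summing over $i$ is the familiar first attempt at a proof. For sets of size $k$ it gives only $O(k\varepsilon)$, because one rejected edge can be counted $k$ times.

We run the same argument after letting each set \emph{mark} just $m$ of its conflicts, or all of them if it has fewer. The sets that mark $i$ still make up at most half of $V_i$, and now no edge is counted more than $m$ times. This is the right normalization for bounding the fraction $\beta_m$ of sets with at least $m$ conflicts, since each such set carries $m$ marks. The price is that a counted edge may be accepted. When that happens, however, the edge ends at a set with an unmarked conflict, and thus with at least $m+1$ conflicts. If such sets are rare, the mixing lemma shows that these edges account for only part of the count. We get
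\[
\beta_{m+1}\le 1/10\quad\Longrightarrow\quad\beta_m\le 9\varepsilon ,
\]
and the theorem follows by descending from $m=n$ to $m=1$.

\subsection{Related Work}

Direct product testing originates with Goldreich and Safra~\cite{GS00}, and the two-query test with Dinur and Reingold~\cite{DR06}. After~\cite{DS14,DK17}, Dinur, Filmus and Harsha~\cite{DFH} reproved the theorem for the complete domain and showed that it holds for majority decoding. Further domains were treated by Dikstein and Dinur~\cite{DD19} and by Kaufman and Mass~\cite{KM20}.

From~\cite{GK} we take the idea of grading the sets by their number of conflicts, of applying global expansion to the resulting level sets, and of applying local expansion to a minority inside $V_i$. Our addition is the marking, together with the induction on $m$. These replace the quantiles, the three cases, the auxiliary test and the sampling condition.

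The closest recent work is that of Kaufman and Pham~\cite{KP26}, who give a short analysis of majority decoding for tests that move from $S$ down to a subset $H$ and back up. They need only local spectral gaps and no global one, but they assume the variance bound $\mathrm{Var}(|T\cap H|)\le\rho(1-\rho)|T|$ for all $T\subseteq S$. Coordinate expansion includes neither this bound nor the down-up structure, so their theorem and ours have incomparable hypotheses. Their proof gives weight $(b+r)^{-1/2}$ to each conflict of a set with $b$ conflicts, for a constant $r$. It builds a second vector of weights from $H$ alone, and bounds the $\ell_2$ distance between the two by the variance. Their damped count $b/(b+r)$ plays a role similar to our truncated count $\min\{b,m\}$. With marks we only ever count edges between sets of vertices, so no weights or approximation step are needed.

In Section~\ref{sec:weak} it matters that each set marks its \emph{first} $m$ conflicts in a common order. This way of making consistent choices is familiar from Broder's sketches~\cite{Bro97}, and the first conflict in a random order also motivates the weights of~\cite{KP26}. The last step of that section is in the spirit of the self-improvement in Gehring's lemma~\cite{Geh73}. Neither result is used.

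\subsection{Organization of the Paper}

Sections~\ref{sec:prel} and~\ref{sec:setting} recall the mixing lemma and define the test. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}.

\section{Preliminaries}\label{sec:prel}

\noindent\textbf{Notations.} We identify an undirected weighted graph $G$ on $V$ with the distribution of a randomly oriented random edge $(S,S')$. This distribution is symmetric, and we write $\pi$ for the law of $S$. Loops and parallel edges are allowed, and isolated vertices are not. For the regular graphs considered in~\cite{GK}, the measure $\pi$ is uniform and $S'$ is a uniformly random neighbor of $S$. The subgraph induced on $U\subseteq V$ is obtained by conditioning on $S,S'\in U$. It need not be regular even if $G$ is.

\medskip
\noindent\textbf{Expander Mixing Lemma.} We use the lemma of Alon and Chung~\cite{AC88} in the following form. Its proof is recalled in Appendix~\ref{sec:appendix}.

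\begin{claim}\label{claim:mixing}
If $\lambda(G)\le\lambda$, then for all $X,Y\subseteq V$, with $x=\pi(X)$ and $y=\pi(Y)$,
\[
\bigl|\Pr[S\in X,\ S'\in Y]-xy\bigr|\le\lambda\sqrt{x(1-x)y(1-y)}.
\]
In particular,
\begin{align}
\Pr[S\in X,\ S'\notin X]&\ge(1-\lambda)\,x(1-x),\label{eq:cut}\\
\Pr[S\in X,\ S'\in Y]&\le(y+\lambda)\,x\qquad\text{whenever }Y\subseteq X.\label{eq:nested}
\end{align}
\end{claim}

\section{Direct Product Testing: The Setting}\label{sec:setting}

Let $V$ be a family of subsets of $[n]$, not necessarily of equal size. A \emph{table} $F$ assigns a string $F(S)\in\zo^S$ to each $S\in V$. The distance between two tables is $\Delta(F,F')=\pi(\{S\mid F(S)\ne F'(S)\})$. A graph $G$ on $V$ defines the following test.

\begin{center}
\fbox{\parbox{0.7\textwidth}{%
\textbf{Test $\Test(G)$}:\par
\textbf{Input}: A table $F$.\par
\textbf{Procedure}: Draw a random edge $(S,S')$ of $G$.\par
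\textbf{Output}: Reject if $F(S)_i\ne F(S')_i$ for some $i\in S\cap S'$, and accept otherwise.}}
\end{center}

Given $F$, let $a_i$ be the majority value of $F(S)_i$ over $S\in V_i$ with respect to $\pi$, with ties broken arbitrarily, and let $\dec(F)=\DPV(a)$. The set of \emph{conflicts} of $S$ is
\[
C(S)=\{i\in S\mid F(S)_i\ne a_i\}.
\]
For integers $j,m\ge 1$ we put
\[
B_j=\{S\in V\mid |C(S)|\ge j\},\qquad \beta_j=\pi(B_j),\qquad \sigma_m=\beta_1+\dots+\beta_m .
\]
Thus $B_1\supseteq B_2\supseteq\cdots$, we have $\beta_{n+1}=0$, and the quantity to be bounded is $\beta_1=\Delta(F,\dec(F))$.

\section{Direct Product Testing: Marking Conflicts}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. From now on $G$ satisfies conditions 1 and 2 of Definition~\ref{def:CE} with $\lambda<1$, and
\[
\alpha=\rho(1-\lambda)/2 .
\]
We first restate the expansion of $G_i$ in terms of the edges of $G$.

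\begin{claim}\label{claim:local}
If $X\subseteq V_i$ and $\pi(X)\le\pi(V_i)/2$, then $\Pr[S\in X,\ S'\in V_i\setminus X]\ge\alpha\,\pi(X)$.
\end{claim}

\begin{proof}
We may assume $X\neq\emptyset$. By condition~2, both $u=\Pr[S\in X,\ S'\in V_i]$ and $v=\Pr[S\in V_i\setminus X,\ S'\in V_i]$ are at least $\rho\,\pi(X)$. A random edge of $G$ lies in $G_i$ with probability $u+v$, and $X$ has measure $u/(u+v)$ in $G_i$. By~\eqref{eq:cut} applied to $G_i$, the probability in question is at least $(1-\lambda)\frac{uv}{u+v}\ge\frac{1-\lambda}{2}\min\{u,v\}\ge\alpha\,\pi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $m\ge 1$. For $S\in V$, let $M(S)$ consist of the $\min\{m,|C(S)|\}$ smallest elements of $C(S)$, which we call the \emph{marked} conflicts of $S$. Then $|M(S)|$ is the number of $j\in[m]$ with $S\in B_j$, and so $\E|M(S)|=\sigma_m$. We estimate in two ways the expected size of
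\[
L(S,S')=(M(S)\cap S')\setminus M(S').
\]

\noindent\textbf{Lower bound.} Let $X_i=\{S\mid i\in M(S)\}$. Every set in $X_i$ disagrees with the majority at $i$, so $\pi(X_i)\le\pi(V_i)/2$. Claim~\ref{claim:local} gives
\begin{equation}\label{eq:lower}
\E|L(S,S')|=\sum_{i=1}^n\Pr[S\in X_i,\ S'\in V_i\setminus X_i]\ge\alpha\sum_{i=1}^n\pi(X_i)=\alpha\,\sigma_m .
\end{equation}

\noindent\textbf{Upper bound.} We always have $|L(S,S')|\le|M(S)|\le m$, so the rejected edges contribute at most $m\varepsilon$. If the edge is accepted and $i\in L(S,S')$, then $F(S')_i=F(S)_i\ne a_i$. Hence $i$ is an unmarked conflict of $S'$, which forces $S'\in B_{m+1}$. The accepted edges therefore contribute at most $\E\bigl[|M(S)|\cdot\one_{B_{m+1}}(S')\bigr]$. Using~\eqref{eq:nested} for the second inequality, we get
\begin{equation}\label{eq:upper}
\E|L(S,S')|\le m\varepsilon+\sum_{j=1}^m\Pr[S\in B_j,\ S'\in B_{m+1}]\le m\varepsilon+(\beta_{m+1}+\lambda)\,\sigma_m .
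\end{equation}

\noindent\textbf{Conclusion.} The two bounds give $(\alpha-\lambda-\beta_{m+1})\,\sigma_m\le m\varepsilon$. We have $\sigma_m\ge m\beta_m$, and the assumptions on $\lambda$ and $\rho$ give $\alpha-\lambda\ge\frac{8}{33}-\frac{1}{33}>\frac1{10}+\frac19$. Hence, for every $m\ge1$,
\[
\beta_{m+1}\le 1/10\quad\Longrightarrow\quad\beta_m\le 9\varepsilon .
\]
The theorem is trivial for $\varepsilon>1/90$, so assume $9\varepsilon\le 1/10$. Starting from $\beta_{n+1}=0$ and applying the implication for $m=n,n-1,\dots,1$, we obtain $\beta_1\le 9\varepsilon$.
\end{proof}

\begin{remark}
The proof works whenever $\gamma=\alpha-\lambda$ is positive. With $\gamma/2$ in place of both $1/10$ and $1/9$, it gives $\Delta(F,\dec(F))\le 4\varepsilon/\gamma^2$. For $\rho=1/2$ this covers every $\lambda<1/5$.
\end{remark}

\section{Direct Product Testing: Weaker Expansion}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weak}. Larger values of $\lambda$ are of interest because~\eqref{eq:nested} with $X=Y=V_i\ne\emptyset$ gives $\lambda\ge\rho-\pi(V_i)$. So $\lambda$ cannot be much below $\rho$ once some coordinate lies in only a small fraction of the sets. Up to now any choice of the marks would have served. The extra ingredient here is that the smallest conflicts of neighboring sets are compatible.

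\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\kappa=\rho+\alpha-\lambda$. The hypothesis on $\lambda$ says exactly that $\kappa>0$. Also $0<\alpha\le 1/2$ and $\kappa\le 2$. We keep the notation of Section~\ref{sec:main}, where \eqref{eq:lower} and~\eqref{eq:upper} were derived for every $m\ge1$ without using the numerical values of $\lambda$ and $\rho$.

\paragraph{Step 1: The sums $\sigma_m$ grow.} By~\eqref{eq:lower} and the first inequality in~\eqref{eq:upper}, we have $\alpha\sigma_m\le m\varepsilon+m\beta_{m+1}$. Put $\Phi_m=\sigma_m+2m\varepsilon$. Since $2\alpha\le 1$,
\[
\Phi_{m+1}-\Phi_m=\beta_{m+1}+2\varepsilon\ge\frac{\alpha\sigma_m}{m}+\varepsilon\ge\frac{\alpha}{m}\,\Phi_m .
\]
By Bernoulli's inequality $1+\alpha/m\ge(1+1/m)^\alpha$, so $\Phi_m/m^\alpha$ is non-decreasing. Hence, for all integers $K,\ell\ge1$,
\begin{equation}\label{eq:growth}
K^\alpha\sigma_\ell\le\sigma_{K\ell}+2K\ell\varepsilon .
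\end{equation}

\paragraph{Step 2: A second count.} Fix $m\ge1$, and for an edge $(S,S')$ let
\[
U=(M(S)\cap S')\cup(M(S')\cap S).
\]
This is the disjoint union of $M(S)\cap S'$ and $L(S',S)$. The first part has expected size at least $\rho\sigma_m$ by condition~2. The second has expected size at least $\alpha\sigma_m$ by~\eqref{eq:lower} and the symmetry of the edge distribution.

On a rejected edge we use $|U|\le 2m$. On an accepted edge, $C(S)\cap S'$ and $C(S')\cap S$ are the same set $W$. Both $M(S)\cap S'$ and $M(S')\cap S$ are initial segments of $W$ with at most $m$ elements, and hence so is their union $U$. Thus $|U|\le\min\{m,|C(S)|,|C(S')|\}$, which is the number of $j\in[m]$ with $S,S'\in B_j$. By~\eqref{eq:nested} with $X=Y=B_j$,
\[
(\rho+\alpha)\,\sigma_m\le\E|U|\le 2m\varepsilon+\sum_{j=1}^m(\beta_j+\lambda)\beta_j ,
\]
and therefore
\begin{equation}\label{eq:squares}
\kappa\,\sigma_m\le 2m\varepsilon+\sum_{j=1}^m\beta_j^2 .
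\end{equation}

\paragraph{Step 3: Conclusion.} Let $K=\lceil(4/\kappa)^{1/\alpha}\rceil$. We show that $\beta_1\le 8K\varepsilon/\kappa$. If $\beta_1\le\kappa/2$, then~\eqref{eq:squares} with $m=1$ already gives $\beta_1\le4\varepsilon/\kappa$.

Otherwise, let $\ell$ be the largest index with $\beta_\ell>\kappa/2$, and take $m=K\ell$. Then $\sum_{j\le m}\beta_j^2\le\sigma_\ell+\frac\kappa2\sigma_m$, so~\eqref{eq:squares} gives $\frac\kappa2\sigma_m\le\sigma_\ell+2m\varepsilon$. Together with~\eqref{eq:growth}, this yields
\[
2\sigma_\ell\le\frac\kappa2K^\alpha\sigma_\ell\le\frac\kappa2\sigma_m+\kappa m\varepsilon\le\sigma_\ell+4K\ell\varepsilon .
\]
Since $\sigma_\ell>\ell\kappa/2$, we get $8K\varepsilon/\kappa>1\ge\beta_1$. So the theorem holds with $c=8K/\kappa$.
\end{proof}

For $\lambda=\rho=1/2$ we have $\alpha=\kappa=1/8$ and $K=2^{40}$, which gives the constant $2^{46}$ quoted in the introduction.

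\begin{thebibliography}{DFH17}

\bibitem[AC88]{AC88}
Noga Alon and Fan R.~K. Chung.
Explicit construction of linear sized tolerant networks.
\emph{Discrete Mathematics}, 72:15--19, 1988.

\bibitem[Bro97]{Bro97}
Andrei Z. Broder.
On the resemblance and containment of documents.
In \emph{Compression and Complexity of Sequences}, 1997.

\bibitem[DD19]{DD19}
Yotam Dikstein and Irit Dinur.
Agreement testing theorems on layered set systems.
In \emph{FOCS}, 2019. arXiv:1909.00638.

\bibitem[DFH17]{DFH}
Irit Dinur, Yuval Filmus, and Prahladh Harsha.
Agreement tests on graphs and hypergraphs.
arXiv:1711.09426, 2017.

\bibitem[DK17]{DK17}
Irit Dinur and Tali Kaufman.
High dimensional expanders imply agreement expanders.
In \emph{FOCS}, 2017.

\bibitem[DR06]{DR06}
Irit Dinur and Omer Reingold.
Assignment testers: Towards a combinatorial proof of the PCP theorem.
\emph{SIAM Journal on Computing}, 36(4):975--1024, 2006.

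\bibitem[DS14]{DS14}
Irit Dinur and David Steurer.
Direct product testing.
In \emph{CCC}, 2014.

\bibitem[Geh73]{Geh73}
Frederick W. Gehring.
The $L^p$-integrability of the partial derivatives of a quasiconformal mapping.
\emph{Acta Mathematica}, 130:265--277, 1973.

\bibitem[GK18]{GK}
Elazar Goldenberg and Karthik C.~S.
Towards a general direct product testing theorem.
In \emph{FSTTCS}, 2018. Statement numbers refer to arXiv:1901.06220.

\bibitem[GS00]{GS00}
Oded Goldreich and Shmuel Safra.
A combinatorial consistency lemma with application to proving the PCP theorem.
\emph{SIAM Journal on Computing}, 29(4):1132--1154, 2000.

\bibitem[KM20]{KM20}
Tali Kaufman and David Mass.
Local-to-global agreement expansion via the variance method.
In \emph{ITCS}, 2020.

\bibitem[KP26]{KP26}
Tali Kaufman and Huy Tuan Pham.
Exact agreement expansion up to the top via non-polarity.
arXiv:2611.03261, 2026.

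\end{thebibliography}

\appendix

\section{Missing Proofs}\label{sec:appendix}

\begin{proof}[Proof of Claim~\ref{claim:mixing}]
The normalized adjacency operator $(Af)(S)=\E[f(S')\mid S]$ is self-adjoint on $L^2(\pi)$. It fixes the constants and has norm $\lambda(G)$ on the functions of mean zero. Hence
\[
\Pr[S\in X,\ S'\in Y]-xy=\langle\one_X-x,\ A(\one_Y-y)\rangle .
\]
Since $\|\one_X-x\|^2=x(1-x)$ and $\|\one_Y-y\|^2=y(1-y)$, the first assertion follows from the Cauchy--Schwarz inequality. Taking $Y=V\setminus X$ gives~\eqref{eq:cut}. If $Y\subseteq X$, then the square root is at most $\sqrt{xy}\le x$, which gives~\eqref{eq:nested}.
\end{proof}

\end{document}
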